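\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lD}{\mathbb{D}}\newcommand{\lE}{\mathbb{E}}
\newcommand{\lM}{\mathbb{M}}\newcommand{\lT}{\mathbb{T}}
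\newcommand{\bA}{\mathbf{A}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Sq}{\mathbb{S}\mathsf{q}}
\newcommand{\Comp}{\mathcal{C}\mathit{omp}}
\newcommand{\Mon}{\mathcal{M}\mathit{on}}
\newcommand{\MD}{\mathbf{MonDbl}}
\newcommand{\MB}{\mathbf{MonBicat}}
\newcommand{\Sc}{\mathbf{Scaf}}
\newcommand{\hto}{\nrightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\h}{\mathrm{h}}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\colim}{colim}

\title[Recovering symmetric monoidal bicategories]{Recovering symmetric monoidal bicategories from double categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hansen and Shulman showed that taking the loose bicategory is a functor from monoidal, braided, or symmetric double categories with companions to bicategories of the same kind. We prove that this functor is a localization: inverting the double functors that it sends to equivalences yields the whole homotopy theory of monoidal, braided, or symmetric bicategories. This holds whether the morphisms are lax, colax, or strong monoidal functors. Moreover, every such bicategory, every such functor, and every strong monoidal transformation is induced from double categories, after passing to an equivalent bicategory with more objects. The main ingredient is a coherence theorem for lax monoidal functors between bicategories.
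\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Symmetric monoidal bicategories are seldom constructed by checking their axioms one at a time. The usual route, due to Shulman~\cite{Shu10} and closely related to work of Garner and Gurski~\cite{GG09}, starts from a monoidal double category $\lD$ and replaces its constraints by their companions. The result is a monoidal structure on the loose bicategory $\cL(\lD)$. The main theorem of Hansen and Shulman~\cite[Theorem~1.2]{HS19} makes $\cL$ into a functor, so that monoidal functors and transformations can be produced in the same way.

This leaves open how much of the theory of monoidal bicategories the method reaches. In a monoidal double category the pentagon and the hexagons commute on the nose, as do the axioms for a monoidal double functor, so one might expect the image of $\cL$ to be rather special. We show that, up to equivalence, it is not. Call a strict monoidal functor a \textbf{cover} if it is surjective on objects and an isomorphism on each hom-category. A cover is a monoidal biequivalence that does nothing but duplicate objects.

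\begin{thm}\label{thm:lift-intro}
The following hold for plain, for braided, and for symmetric monoidal structures, with suitable choices of companions.
\begin{enumerate}
\item Every monoidal bicategory $\cB$ has a cover $p\colon\cL(\lD)\to\cB$, where $\lD$ is a monoidal double category with companions and conjoints.
\item Let $F\colon\cB\to\cC$ be a lax, colax, or strong monoidal functor. There are a monoidal double category $\lE$ with companions, a cover $p'\colon\cL(\lE)\to\cC$, and a monoidal double functor $\Phi\colon\lD\to\lE$ of the same kind, whose constraints have loosely strong companions, such that $p'\circ\cL(\Phi)=F\circ p$. More generally, every finite composable string of such functors lifts to a composable string.
\item If $\alpha\colon F\To F'$ is a strong monoidal transformation between two such functors, not necessarily an equivalence, then $F$ and $F'$ can be lifted to the same $\lE$ in such a way that $\alpha$ is induced by a monoidal tight transformation.
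\end{enumerate}
\end{thm}

The two visible restrictions are necessary. The transformations in the image of $\cL$ are always strong monoidal, and a sylleptic structure that comes from a double category is always symmetric.

The lifts are not unique, and $\cL$ is not full. Our main theorem says that both defects disappear once the appropriate double functors are inverted. Let $v$ stand for one of the words lax, colax, and strong. Let $\MD_v$ be the ordinary category of monoidal double categories and $v$-monoidal double functors on which the functor of~\cite{HS19} is defined. Let $\MB_v$ consist of the monoidal bicategories and $v$-monoidal functors (see \S\ref{sec:loc} for details). We write $W$ for the class of strong monoidal biequivalences, and also for its preimage under $\cL$.

\begin{thm}\label{thm:loc-intro}
For plain, braided, or symmetric monoidal structures, and for each $v$, the functor $\cL$ induces an equivalence of $\infty$-categories
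\[\MD_v[W^{-1}]\;\simeq\;\MB_v[W^{-1}].\]
The space of maps from $\lD$ to $\lE$ in this $\infty$-category is the classifying space of the bigroupoid of $v$-monoidal functors $\cL(\lD)\to\cL(\lE)$, monoidal equivalences, and invertible monoidal modifications.
\end{thm}

The difficulty lies in finding the tight 1-cells. One cannot use all the 1-cells of $\cB$, or even all the equivalences (Example~\ref{eg:odd}). What is needed is a monoidal bicategory over $\cB$ in which every diagram of 2-cells commutes. For Theorem~\ref{thm:lift-intro}(i), the coherence theorems of Gurski~\cite{Gur11} and Gurski--Osorno~\cite{GO13} supply one. For a lax monoidal functor, the noninvertible constraints $Fa\otimes Fb\to F(a\otimes b)$ must become tight as well, and this calls for a new coherence theorem. We prove it in two steps. A gluing construction gives the objects $Fb$ a universal property, which settles coherence for 1-cells into a single $Fb$. An envelope construction then extends this to 1-cells into tensor products of such objects. The second step takes place inside a monoidal double category, where coherence for ordinary monoidal categories is enough.

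Some cases of Theorem~\ref{thm:lift-intro}(i) are close to known strictification results. Up to equivalence, the plain case follows from~\cite{GPS95}, since a Gray monoid is a monoidal double category with only identity tight 1-cells. The symmetric case is akin to the quasistrictification theorem of Schommer-Pries~\cite{SP09}; see also~\cite{GJO17}. In the absence of monoidal structure, the description of double categories with companions by functors from a category to a bicategory goes back to~\cite{Ver92} and~\cite[Appendix~C]{Shu08}, and has an $\infty$-categorical form~\cite{LR25}. Patterson~\cite{Pat24} has extended the passage from double categories to bicategories to colax transformations and to adjunctions. Stenzel~\cite{Ste26} has matched equivalence classes of monoidal bicategories of each kind, and of strong monoidal functors, with those of $E_n$-algebras and their morphisms; that work treats neither lax functors nor noninvertible transformations. Our coherence theorem contains the coherence of 2-cells for pseudomonoids, due to Lack~\cite{Lac00}, and for braided and symmetric pseudomonoids in bicategories of the same kind, due to Verdon~\cite{Ver17}.

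In \S\ref{sec:prelim} we fix conventions and state the results we quote. In \S\ref{sec:sq} we construct double categories from bicategories and prove Theorem~\ref{thm:lift-intro}(i). Gluing and envelopes are the subjects of \S\ref{sec:glue} and \S\ref{sec:env}, and we combine them in \S\ref{sec:lift} to finish the proof of Theorem~\ref{thm:lift-intro}. Theorem~\ref{thm:loc-intro} is proved in \S\ref{sec:loc}. In \S\ref{sec:examples} we record the coherence theorem, treat double functors whose constraints are not loosely strong, and give some counterexamples.

\section{Monoidal bicategories and coherence}\label{sec:prelim}

We fix one of the three doctrines: plain, braided, or symmetric. \emph{From now on, ``monoidal'' refers to this doctrine}, and data that do not belong to it are to be ignored.

\subsection{Double categories}
We use the terminology of~\cite{HS19}. A double category $\lD$ has a category $\lD_0$ of objects and tight 1-cells, and a category $\lD_1$ of loose 1-cells and squares. Its structure functors are $S,T,U,\odot$, with constraints $\fa,\fl,\fr$. Double categories, double functors, and functors and transformations of bicategories are all pseudo unless we say otherwise. We omit the constraints of composition, and those of functors, from pastings.

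We need the following facts from~\cite[\S\S3--5]{HS19}. A companion of a tight 1-cell $f$ is a loose 1-cell $\hat f$ with squares $\eta\colon U\to\hat f$ and $\epsilon\colon\hat f\to U$ such that $\epsilon\circ\eta=U_f$ and $\epsilon\odot\eta=1$. Between two companions of $f$ there is a unique globular square $\theta$ with $\epsilon'\circ\theta=\epsilon$, and it is invertible. Companions and $\theta$-isomorphisms are closed under composition and are preserved by double functors. A tight transformation $\alpha$ whose components have chosen companions induces a colax transformation $\hat\alpha$, with $\hat\alpha_M=\epsilon\odot\alpha_M\odot\eta$. The $\theta$-isomorphisms between two choices form a modification. The companions are \textbf{loosely strong} if $\hat\alpha$ is pseudonatural.

The functor $\cL$ acts on monoidal double categories, functors, and transformations by replacing each constraint $\alpha$ by $\hat\alpha$. All the modifications that this requires are $\theta$-isomorphisms.

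\subsection{Monoidal bicategories}
A monoidal bicategory~\cite{GPS95,McC00,Gur11,GO13} has functors $\otimes$ and $I$, adjoint equivalences $a,l,r,\sigma$, and invertible modifications $\pi,\mu,\lambda,\rho$, together with two hexagonators $R,R'$ and a syllepsis $\upsilon$. A \textbf{strict} monoidal functor preserves all of this, and the bicategory structure, on the nose. When we compose with a strict functor, we simply apply it to all the data, or restrict all the data along it.

We recall the standard definitions of monoidal functors and transformations in a form suited to our proofs. A \emph{word} is an expression built from letters, $I$, and $\otimes$. The \emph{basic constraints} are $a$, $l$, the adjoint inverse $r^\bullet$ of $r$, and $\sigma$. Each is a transformation $\kappa\colon w\to w'$ between two words in the same variables.

A \textbf{lax monoidal functor} $F\colon\cB\to\cC$ has transformations $\chi\colon Fb\otimes Fb'\to F(b\otimes b')$ and $\iota\colon I\to FI$. These combine to give $\chi_w\colon w(Fb)\to F(w(b))$ for each word $w$. For each basic constraint it also has an invertible modification
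\[\chi_\kappa\colon\chi_{w'}\circ\kappa\To F\kappa\circ\chi_w.\]
Up to inversion these are the $\omega,\gamma,\delta,u$ of~\cite{HS19}. We extend $\chi_\kappa$ to all 1-cells built from the basic constraints. For a composite we paste, and for an adjoint inverse we take a mate. For $\kappa_1\otimes\kappa_2$ we paste $\chi_{\kappa_1}\otimes\chi_{\kappa_2}$ with a naturality cell of $\chi$. When words $w_i$ are substituted into $\kappa$, we paste $\chi_\kappa$ with the naturality cell of $\kappa$ at the $\chi_{w_i}$. The axioms for $F$ then say that
\begin{equation}\label{eq:functor}
\chi_{\kappa'}\cdot(\chi_{w'}\circ\Gamma)=(F\Gamma\circ\chi_w)\cdot\chi_\kappa
\end{equation}
whenever $\Gamma\colon\kappa\To\kappa'$ is one of $\pi,\mu,R,R',\upsilon$. The functor is \textbf{strong} if $\chi$ and $\iota$ are equivalences. \textbf{Colax} functors are defined by reversing 1-cells.

A \textbf{monoidal transformation} $\alpha\colon F\To F'$ will always be strong in the sense of~\cite{HS19}. Thus it is equipped with invertible modifications $\Pi\colon\chi'\circ(\alpha\otimes\alpha)\To\alpha\circ\chi$ and $\Pi_0\colon\iota'\To\alpha\circ\iota$, which combine to give $\Pi_w\colon\chi'_w\circ w(\alpha)\To\alpha\circ\chi_w$. Its axioms say that for each basic constraint $\kappa\colon w\to w'$, the cube with faces
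\begin{equation}\label{eq:cube}
\chi_\kappa,\quad\chi'_\kappa,\quad\Pi_w,\quad\Pi_{w'},\quad\alpha_\kappa,\quad\kappa_\alpha
\end{equation}
commutes; the last two faces are naturality cells. It is a \textbf{monoidal equivalence} if its components are equivalences. A \textbf{monoidal modification} is one that is compatible with $\Pi$ and $\Pi_0$. The $v$-monoidal functors, monoidal transformations, and monoidal modifications form a bicategory $\Mon_v(\cB,\cC)$, and composition is functorial on these bicategories~\cite[\S5]{HS19}.

For a small category $J$, the bicategory $[J,\cC]$ of functors, transformations, and modifications is monoidal pointwise. Restriction along a functor $J'\to J$ is strict monoidal.

\begin{lem}\label{lem:exp}
The $v$-monoidal functors $\cB\to[J,\cC]$ correspond bijectively to the functors $J\to\Mon_v(\cB,\cC)$. This is natural in $J$, and natural in $\cC$ for strict monoidal functors.
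\end{lem}
\begin{proof}
Exchanging variables, a functor $\cB\to[J,\cC]$ is a functor $j\mapsto F_j$ from $J$ to $[\cB,\cC]$. The constraints $\chi$ and $\iota$ are transformations in the variable $j$. Their components at $j$ are the corresponding constraints of $F_j$, and their naturality cells at an arrow $f$ are, up to inversion, $\Pi$ and $\Pi_0$ for $F_f$. Their composition and unit axioms say that the constraints of $j\mapsto F_j$ are monoidal modifications. Each $\chi_\kappa$ is a modification in the variable $j$, and its axiom at $f$ is the cube~\eqref{eq:cube} for $F_f$. Finally,~\eqref{eq:functor} and the property of being strong are checked at each $j$ separately.
\end{proof}

\begin{defn}
An object $z$ of a bicategory $\cM$ is \textbf{thin} if every $\cM(x,z)$ is equivalent to a discrete category. A bicategory $\cT$ is \textbf{thin} if all its objects are. We then write $\h\cT$ for the category of its objects and isomorphism classes $[u]$ of 1-cells.
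\end{defn}

In a thin bicategory all 2-cells are invertible and all diagrams of 2-cells commute. To give a $v$-monoidal functor between thin monoidal bicategories, it is therefore enough to give one between the categories $\h\cT$ and to choose representatives of the 1-cells involved.

Let $\cF(Z)$ be the free monoidal bicategory on a set $Z$, with respect to strict functors. Its objects are the words in $Z$.

\begin{thm}[{\cite{Gur13}, \cite[\S4]{Gur11}, \cite[\S1.3]{GO13}}]\label{thm:coh}
In each of the three doctrines, $\cF(Z)$ is thin.
\end{thm}

By its universal property, $\h\cF(Z)$ is the free monoidal category on $Z$. Its morphisms are the label-preserving trivial braids, braids, or permutations, according to the doctrine~\cite{JS93}.

\section{From bicategories to double categories}\label{sec:sq}

We now describe the data from which a double category with companions can be rebuilt. The construction is a variant of Ehresmann's double category of quintets, as used in~\cite{Ver92,Shu08}. We replace the category of tight 1-cells by a thin bicategory, so that all comparisons can be strict.

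\begin{defn}
A \textbf{scaffold} on a bicategory $\cB$ is a strict functor $e\colon\cT\to\cB$ with $\cT$ thin. It is \textbf{monoidal} if $e$ is a strict monoidal functor, and \textbf{surjective} if $e$ is surjective on objects. It is \textbf{saturated} if every invertible 2-cell $eu\cong M$ lifts to a unique 2-cell with domain $u$.

Given a second scaffold $e'\colon\cT'\to\cC$, a \textbf{lift} of a functor $F\colon\cB\to\cC$ is a functor $\tilde F\colon\cT\to\cT'$ with $e'\tilde F=Fe$. Lifts of transformations and modifications, and of their monoidal versions, are defined by the same equation, imposed on all the data. A lift of a $v$-monoidal functor is required to be $v$-monoidal.
\end{defn}

Let $e^*\cB$ be the bicategory with the objects of $\cT$ and the hom-categories $\cB(ex,ey)$. If $e$ is monoidal, then so is $e^*\cB$, and $e^*\cB\to\cB$ is strict. It is a cover when $e$ is also surjective.

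We define a double category $\Sq(e)$ with $\Sq(e)_0=\h\cT$. A loose 1-cell $x\hto y$ is a 1-cell $ex\to ey$ of $\cB$. A square from $M\colon x\hto y$ to $N\colon x'\hto y'$ is an equivalence class of triples
\[(u\colon x\to x',\quad u'\colon y\to y',\quad\varphi\colon eu'\circ M\To N\circ eu),\]
and its tight sides are $[u]$ and $[u']$. The equivalence relation allows $u$ and $u'$ to be replaced by isomorphic 1-cells, $\varphi$ being conjugated by the images of the isomorphisms. Since these isomorphisms are unique, a square has exactly one representative for each choice of representatives of its sides.

Squares are composed in both directions by pasting. For loose composition we use the same representative on the common side. Tight composition is strictly associative and unital, because the pastings to be compared differ by images of constraints of $\cT$. Interchange and the constraints $\fa,\fl,\fr$ come from $\cB$. Taking $u$ and $u'$ to be identities shows that $\cL\Sq(e)=e^*\cB$.

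\begin{lem}\label{lem:sq}\leavevmode
\begin{enumerate}
\item A functor with a lift induces a double functor $\Sq(F)$, and a transformation with a lift induces a tight transformation $\Sq(\alpha)$. These assignments preserve composition, identities, whiskering, and finite products.
\item If there is an invertible modification $\alpha\cong\beta$ with a lift, then $\Sq(\alpha)=\Sq(\beta)$.
\item For each 1-cell $u$ of $\cT$, the loose 1-cell $eu$ is a companion of $[u]$, compatibly with composition and with the double functors in \textup{(i)}. The $\theta$-isomorphisms between these companions are the images of the 2-cells of $\cT$. For these companions, $\widehat{\Sq(\alpha)}$ is the restriction of $\alpha$ to $e^*\cB$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Sq(F)$ act by $\h\tilde F$ on tight 1-cells, by $F$ on loose ones, and by $(u,u',\varphi)\mapsto(\tilde Fu,\tilde Fu',F\varphi)$ on squares. Its constraints are those of $F$. For $\alpha\colon F\To G$ with naturality cells $\alpha_M\colon\alpha_{ey}\circ FM\To GM\circ\alpha_{ex}$, put
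\[\Sq(\alpha)_x=[\tilde\alpha_x],\qquad\Sq(\alpha)_M=(\tilde\alpha_x,\tilde\alpha_y,\alpha_M).\]
Naturality at $[u]$ is witnessed by $\tilde\alpha_u$. At a square $(u,u',\varphi)$, the two composites must be compared along $e'\tilde\alpha_u=\alpha_{eu}$ and $e'\tilde\alpha_{u'}=\alpha_{eu'}$. The resulting equation is
\[\alpha_{N\circ eu}\cdot(\alpha_{ey'}\circ F\varphi)=(G\varphi\circ\alpha_{ex})\cdot\alpha_{eu'\circ M},\]
which is naturality of $\alpha$ at $\varphi$. Compatibility with $\odot$ and $U$ is given by the other two axioms for $\alpha$. The rest of (i) is immediate from the formulas.

For (ii), the modification axiom says that the triples $(\tilde\alpha_x,\tilde\alpha_y,\alpha_M)$ and $(\tilde\beta_x,\tilde\beta_y,\beta_M)$ are equivalent.

For (iii), take $\eta=(1,u,\mathrm{id})$ and $\epsilon=(u,1,\mathrm{id})$. Pastings of these, and their images under $\Sq(F)$, are again represented by identities. This gives the companion equations and both compatibilities. If $\zeta\colon u\cong u'$, then $\epsilon'\circ e\zeta=\epsilon$ by the equivalence relation on triples, so $e\zeta=\theta$. Lastly, $\epsilon\odot(u,u',\varphi)\odot\eta$ is the globular square $\varphi$.
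\end{proof}

\begin{thm}\label{thm:sq}
If $e\colon\cT\to\cB$ is a monoidal scaffold, then $\Sq(e)$ is a monoidal double category with companions, and $\cL\Sq(e)=e^*\cB$ as monoidal bicategories. A $v$-monoidal functor or a monoidal transformation with a lift induces a $v$-monoidal double functor or a monoidal tight transformation, with loosely strong companions, and $\cL$ returns its restriction to $e^*\cB$.
\end{thm}
\begin{proof}
All the monoidal data of $\cB$ come with lifts. By Lemma~\ref{lem:sq}(i) we obtain double functors $\otimes,I$ and tight transformations $a,l,r,\sigma$. Now apply Lemma~\ref{lem:sq}(ii). The units and counits of the adjoint equivalences show that these transformations are invertible. The modifications $\pi$, $\mu$, $R$, $R'$, and $\upsilon$ give the pentagon, the triangle, the two hexagons, and the symmetry axiom. In the same way the $\chi_\kappa$ give the axioms for a monoidal double functor, and $\Pi,\Pi_0$ give those for a monoidal tight transformation.

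Choose companions as in Lemma~\ref{lem:sq}(iii). Then $\cL$ returns the original transformations, which are pseudonatural. The original modifications are images of 2-cells of a scaffold. They are therefore $\theta$-isomorphisms, and $\cL$ returns them too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift-intro}(i)]
By Theorem~\ref{thm:coh}, the strict functor $e\colon\cF(\ob\cB)\to\cB$ is a surjective monoidal scaffold. Take $\lD=\Sq(e)$. Every tight 1-cell is invertible, and a companion of its inverse is a conjoint for it.
\end{proof}

Conversely, let $\lD$ have companions. Let $\Comp(\lD)$ have the objects of $\lD$, the quadruples $(f,\hat f,\eta,\epsilon)$ as 1-cells, and the $\theta$-isomorphisms between quadruples with the same $f$ as 2-cells.

\begin{lem}\label{lem:comp}\leavevmode
\begin{enumerate}
\item The forgetful functor $e_{\lD}\colon\Comp(\lD)\to\cL(\lD)$ is a saturated scaffold. The functors $\cL(\Phi)$ and the pseudonatural transformations $\hat\alpha$ have canonical lifts. Hence so do all monoidal structures produced by $\cL$.
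\item There is an isomorphism $\lD\cong\Sq(e_{\lD})$. Under it, $\Sq$ takes the lifts in \textup{(i)} to $\Phi$ and $\alpha$.
\item If $e\colon\cT\to\cB$ is saturated, then $u\mapsto([u],eu,\eta,\epsilon)$ is an isomorphism $\cT\cong\Comp(\Sq(e))$, compatible with lifts of functors.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) we must check that $\fa,\fl,\fr$, $\Phi_\odot$, $\Phi_U$, and $\hat\alpha_{\hat f}$ are $\theta$-isomorphisms when evaluated at companions, that is, that they commute with $\epsilon$. For the first five this follows from their naturality and the unit axioms. For $\alpha\colon\Phi\To\Psi$, compose $\hat\alpha_{\hat f}=\epsilon\odot\alpha_{\hat f}\odot\eta$ with the $\epsilon$ of $\Psi\hat f\odot\hat\alpha_x$. The factor $\eta$ cancels. Naturality of $\alpha$ at the $\epsilon$ of $\hat f$ turns what is left into the $\epsilon$ of $\hat\alpha_y\odot\Phi\hat f$. Saturation holds because a companion structure transports uniquely along a globular isomorphism.

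For (ii), send a square $\xi$ with sides $f,g$ to $(\hat f,\hat g,\epsilon_g\odot\xi\odot\eta_f)$. The inverse composes with $\eta_g$ above and $\epsilon_f$ below. The companion equations show that these maps are inverse and preserve both compositions. They commute with double functors, and they send $\alpha_M$ to $\Sq(\hat\alpha)_M$ by definition.

For (iii), let $M$ be a companion of $[u]$. Then $\theta\colon eu\cong M$ lifts to a unique $u\cong u'$, and $u'$ is the unique preimage of $M$. The compatibility is part of Lemma~\ref{lem:sq}(iii).
\end{proof}

\begin{rmk}\label{rmk:sat}
In particular, every monoidal scaffold $e$ can be replaced by the saturated one $\Comp(\Sq(e))\to\cB$, which has the same objects. Lifts of $v$-monoidal functors induce lifts between the replacements.
\end{rmk}

\section{Gluing along monoidal functors}\label{sec:glue}

To lift a lax monoidal functor $F\colon\cB\to\cC$, we first factor it through a bicategory in which its values have a universal property. This is a bicategorical form of Artin gluing.

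The objects of $\cG_F$ are the triples $(c,b,g\colon c\to Fb)$. A 1-cell $(c,b,g)\to(c',b',g')$ consists of $m\colon c\to c'$, $n\colon b\to b'$, and an invertible $\varphi\colon g'\circ m\To Fn\circ g$. A 2-cell is a pair of 2-cells $m\To m'$ and $n\To n'$ compatible with $\varphi$ and $\varphi'$. Composition is by pasting. The projections $d\colon\cG_F\to\cC$ and $q\colon\cG_F\to\cB$ are strict and jointly locally faithful.

\begin{prop}\label{prop:glue}\leavevmode
\begin{enumerate}
\item $\cG_F$ is monoidal, and $d$ and $q$ are strict monoidal.
\item There is a lax monoidal functor $s\colon\cB\to\cG_F$ with $ds=F$ and $qs=1$. For all $x$ and $b$, the functor $q\colon\cG_F(x,sb)\to\cB(qx,b)$ is an equivalence.
\item Suppose $F$ is strong, and let $\cG_F^\simeq$ be the full sub-bicategory on the objects for which $g$ is an equivalence. Then $\cG_F^\simeq$ is monoidal, $s\colon\cB\to\cG_F^\simeq$ is strong, and $q\colon\cG_F^\simeq\to\cB$ is a biequivalence.
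\end{enumerate}
\end{prop}
\begin{proof}
(i) The unit is $(I,I,\iota)$, and
\[(c_1,b_1,g_1)\otimes(c_2,b_2,g_2)=(c_1\otimes c_2,\;b_1\otimes b_2,\;\chi\circ(g_1\otimes g_2)).\]
To tensor 1-cells, we paste $\varphi_1\otimes\varphi_2$ with the naturality cell of $\chi$ at $(n_1,n_2)$. The action on 2-cells and the constraints of $\otimes$ are defined componentwise. They are 2-cells of $\cG_F$ because $\chi$ is pseudonatural, and the same goes for $I$ and $\iota$.

The value of a word $w$ at objects $(c_i,b_i,g_i)$ is thus $(w(c),w(b),\chi_w\circ w(g))$. For a basic constraint $\kappa\colon w\to w'$, we equip the pair $(\kappa_c,\kappa_b)$ with the 2-cell
\begin{equation}\label{eq:phi}
\chi_{w'}\circ w'(g)\circ\kappa_c
\overset{\kappa_g^{-1}}{\Longrightarrow}
\chi_{w'}\circ\kappa_{Fb}\circ w(g)
\overset{\chi_\kappa}{\Longrightarrow}
F\kappa_b\circ\chi_w\circ w(g).
\end{equation}
The pairs of naturality cells of $\kappa$ are 2-cells of $\cG_F$, since $\kappa$ is pseudonatural in $\cC$ and $\chi_\kappa$ is a modification. The adjoint equivalence data lift uniquely, by taking mates. The rules by which we extended $\chi_\kappa$ are exactly those that make~\eqref{eq:phi} valid for every $\kappa$ built from the basic constraints.

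Now let $\Gamma\colon\kappa\To\kappa'$ be one of $\pi,\mu,R,R',\upsilon$. As $\Gamma$ is a modification in $\cC$, it commutes with the first arrow of~\eqref{eq:phi}. By~\eqref{eq:functor} it commutes with the second. Hence $(\Gamma_c,\Gamma_b)$ is a 2-cell of $\cG_F$.

It remains to lift $\lambda$ and $\rho$. One of the two normalization axioms for a monoidal bicategory is an equation in which $1_x\otimes\lambda_{y,z}$ occurs once, whiskered by equivalences. All its other cells are invertible and have already been lifted. Set $x=I$. The functor $I\otimes-$ is equivalent to the identity by $l$, so it is locally fully faithful. The equation therefore has a unique solution $\lambda_{y,z}$ in $\cG_F$. By the same uniqueness in $\cC$ and $\cB$, the projections of this solution are the given $\lambda$. The other normalization axiom treats $\rho$ in the same way. All the axioms now hold in $\cG_F$ by local faithfulness.

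(ii) Put $sb=(Fb,b,1)$ and $sn=(Fn,n,\mathrm{id})$. The constraints are $(\chi,1,\mathrm{id})$ and $(\iota,1,\mathrm{id})$. Every 2-cell constraint is that of $F$, paired with that of the identity of $\cB$. For the naturality cells of $\chi$, this pair is a 2-cell by the definition of $\otimes$ on 1-cells. For $\chi_\kappa$, it is a 2-cell by~\eqref{eq:phi} with every $g_i=1$. The axioms follow by local faithfulness.

In a 1-cell $(m,n,\varphi)\colon x\to sb$, the cell $\varphi$ is an isomorphism $m\cong Fn\circ g$. Hence every $n$ occurs, and every 2-cell $n\To n'$ extends uniquely.

(iii) The objects in question contain the unit and the image of $s$, and are closed under $\otimes$. A 1-cell with $m$ and $n$ equivalences is an equivalence, so $s$ is strong. The last argument in (ii) applies to any target whose $g$ is an equivalence.
\end{proof}

A monoidal transformation $\alpha\colon F\To F'$ induces a functor $\cG_F\to\cG_{F'}$, which preserves $\otimes$ only up to $\Pi$. We make it strict by passing to a cover. Write $s'$ for the functor $\cB\to\cG_{F'}$ of Proposition~\ref{prop:glue}(ii).

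\begin{prop}\label{prop:glue2}
There are a cover $\cG_\alpha\to\cG_F$, a strict monoidal functor $f\colon\cG_\alpha\to\cG_{F'}$ over $\cC\times\cB$, a lax monoidal functor $s_\alpha\colon\cB\to\cG_\alpha$ over $s$, and a monoidal transformation $\bar\alpha\colon fs_\alpha\To s'$ with $d\bar\alpha=\alpha$.
\end{prop}
\begin{proof}
An object of $\cG_\alpha$ is an object $(c,b,g)$ of $\cG_F$, together with $k\colon c\to F'b$ and an invertible $\xi\colon k\To\alpha_b\circ g$. The hom-categories are those of $\cG_F$. In a tensor product we take $k=\chi'\circ(k_1\otimes k_2)$, and paste $\xi_1\otimes\xi_2$ with $\Pi$. In the unit we take $\iota'$ and $\Pi_0$. The rest of the monoidal structure is inherited from $\cG_F$.

Let $f$ send such an object to $(c,b,k)$. It sends $(m,n,\varphi)$ to $(m,n,\varphi')$, where $\varphi'$ is the pasting of $\varphi$ with $\alpha_n$, conjugated by the two cells $\xi$. It leaves 2-cells unchanged. This is a strict functor because $\alpha$ is pseudonatural. It commutes with $\otimes$ and $I$ because $\Pi$ and $\Pi_0$ are modifications. It takes the cell~\eqref{eq:phi} for $F$ to the one for $F'$: after the $\xi_i$ are moved past $\kappa$ by naturality, this is the cube~\eqref{eq:cube} whiskered by $w(g)$. The remaining data are determined by these and by their projections, so $f$ is strict monoidal.

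Put $s_\alpha b=(Fb,b,1,\alpha_b,\mathrm{id})$, with all other data as for $s$. Then $fs_\alpha b=(Fb,b,\alpha_b)$. The functor $fs_\alpha$ sends $n$ to $(Fn,n,\alpha_n)$, and its constraints are $(\chi,1,\Pi^{-1})$ and $(\iota,1,\Pi_0^{-1})$. Define
\[\bar\alpha_b=(\alpha_b,1,\mathrm{id})\colon(Fb,b,\alpha_b)\to(F'b,b,1).\]
The formulas for $fs_\alpha$ show that $\alpha_n$, $\Pi$, and $\Pi_0$, paired with unit constraints of $\cB$, are 2-cells of $\cG_{F'}$ of the required types. The axioms follow by local faithfulness.
\end{proof}

\section{Thin envelopes}\label{sec:env}

If $\cB$ is thin, then the objects $sb$ of $\cG_F$ are thin, but their tensor products need not be. The following theorem repairs this. It is a bicategorical relative of the monoidal envelope of a multicategory (compare~\cite[\S2.2.4]{Lur17}).

\begin{thm}\label{thm:env}
Let $Z$ be a set of thin objects in a monoidal bicategory $\cM$. There is a monoidal scaffold $e\colon\cE\to\cM$ whose objects are the words in $Z$, with $ez=z$, such that
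\[e\colon\cE(x,z)\to\cM(ex,z)\]
is an isomorphism of categories for every word $x$ and every $z\in Z$.
\end{thm}

The 1-cells of $\cE$ will be 1-cells of $\cM$ that are decomposed as tensor products of 1-cells with targets in $Z$. To make this precise we work in the monoidal double category $\lM=\Sq(\cF(Z)\to\cM)$. Its tight category $\bA=\h\cF(Z)$ is a groupoid. We call the one-letter words $z\in Z$ \emph{letters}.

Substitution into a word $w$ with $n$ letters is a double functor $w\colon\lM^n\to\lM$. We write its constraints as
\[\fx_w\colon w(N_j)\odot w(N'_j)\to w(N_j\odot N'_j),\qquad\fu_w\colon U_{w(x_j)}\to w(U_{x_j}).\]
A morphism $\tau\colon w\to w'$ of $\bA$ induces an invertible tight transformation $w(N_j)\to w'(N_j)$, also written $\tau$, in which each variable follows its strand. It is well defined by coherence for the monoidal categories $\lM_0$ and $\lM_1$. We will use two properties of $\bA$. The only morphisms between letters are identities. Each $w\colon\bA^n\to\bA$ is faithful, because juxtaposition of braids, or of permutations, is injective.

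Let $\bP$ be the groupoid of loose 1-cells of $\lM$ whose target is a letter, and all invertible squares between them. Since the objects of $Z$ are thin, \emph{the functor $S\colon\bP\to\bA$ is faithful}.

Let $\bP^\otimes$ be the free monoidal category on the category $\bP$, and let $K\colon\bP^\otimes\to\lM_1$ be the strict monoidal functor extending the inclusion. An object $p$ of $\bP^\otimes$ is a word $w(p_j)$ with $p_j\in\bP$ and $w=TKp$. By~\cite{JS93}, each morphism out of $p$ has a unique normal form
\begin{equation}\label{eq:normal}
\tau\circ w(g_j),\qquad\tau\colon w\to w'\text{ in }\bA,\quad g_j\colon p_j\to p'_j\text{ in }\bP.
\end{equation}
Its image under $TK$ is $\tau$.

Suppose $q=w(q_j)$ and $p$ are objects of $\bP^\otimes$ with $TKp=SKq=w(Sq_j)$. Then $p=w(p^j)$ for unique subwords $p^j\in\bP^\otimes$ with $TKp^j=Sq_j$. The composites $q_j\odot Kp^j$ belong to $\bP$. We put
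\[q*p=w(q_j\odot Kp^j)\in\bP^\otimes,\qquad\text{so that}\qquad\fx_w\colon Kq\odot Kp\xrightarrow{\ \cong\ }K(q*p).\]

\begin{lem}\label{lem:star}
Let $g\colon q\to q'$ and $h\colon p\to p'$ be morphisms of $\bP^\otimes$ with $TKh=SKg$. Then $\fx_{w'}\circ(Kg\odot Kh)\circ\fx_w^{-1}$ is the image under $K$ of a morphism $q*p\to q'*p'$.
\end{lem}
\begin{proof}
Write $g=\tau\circ w(g_j)$. Then $TKh=\tau\circ w(Sg_j)$, where $\tau$ is now evaluated at the words $Sq'_j$. By the normal form~\eqref{eq:normal} it follows that $h=\tau\circ w(h^j)$ for morphisms $h^j\colon p^j\to p'^j$ with $TKh^j=Sg_j$. Since $\fx_w$ is natural and $\tau$ is a tight transformation, the square in the statement equals $\tau\circ w(g_j\odot Kh^j)$. Each $g_j\odot Kh^j$ is a morphism of $\bP$.
\end{proof}

\begin{defn}
A \textbf{decomposition} of a loose 1-cell $N$ of $\lM$ is an equivalence class of pairs $(p,\varphi)$, where $p\in\bP^\otimes$ and $\varphi\colon N\to Kp$ is an invertible square. Here $(p,\varphi)\sim(p',Kh\circ\varphi)$ for every $h\colon p\to p'$. Let $\lT_1$ be the groupoid of loose 1-cells equipped with a decomposition, and invertible squares that preserve the decompositions.
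\end{defn}

Each $Kp$ has the decomposition $(p,1)$. Decompositions can be tensored, and this makes $\lT_1$ a monoidal category with a faithful strict monoidal functor to $\lM_1$. Indeed, the monoidal constraints of $\lM_1$ are natural, and at objects $Kp$ they lie in the image of $K$.

\begin{lem}\label{lem:letter}
A loose 1-cell whose target is a letter has exactly one decomposition. Hence every morphism of $\bP$ preserves decompositions.
\end{lem}
\begin{proof}
Such an $N$ lies in $\bP$ and has the decomposition $(N,1)$. In any other $(p,\varphi)$ the word $p$ has one letter, so after removing copies of $I$ we may assume $p\in\bP$. Then $\varphi$ is a morphism of $\bP$, and $(p,\varphi)\sim(N,1)$.
\end{proof}

\begin{lem}\label{lem:T}
The categories $\lT_0=\bA$ and $\lT_1$ form a monoidal double category $\lT$, and the forgetful functor $\lT\to\lM$ preserves all the structure strictly. Every companion in $\lM$ lifts to $\lT$.
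\end{lem}
\begin{proof}
Let $N$ and $N'$ be composable and decomposed. Choose a representative $(q,\varphi)$ for $N$. By~\eqref{eq:normal}, every morphism of $\bA$ out of $TKp$ lifts to $\bP^\otimes$. We can therefore choose a representative $(p,\varphi')$ for $N'$ with $T\varphi'=S\varphi$. Give $N\odot N'$ the decomposition
\[(q*p,\;\fx_w\circ(\varphi\odot\varphi')).\]
By Lemma~\ref{lem:star} this does not depend on the choices. Matching representatives pull back along composable morphisms of $\lT_1$ to matching representatives, so $\odot$ is a functor on $\lT_1$. For a word $w$ with letters $z_j$, give $U_w$ the decomposition $(w(U_{z_j}),\fu_w)$. Each $U_\tau$ preserves these, because $\tau$ is a tight transformation.

We must show that the remaining constraints of $\lM$ preserve decompositions. Choosing representatives one after another, we see that every composable string in $\lT_1$ is isomorphic to a composable string of objects $Kp$. By naturality it suffices to consider such strings.

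First consider $\fx_w$, for any word $w$, at loose 1-cells $Kq^j$ and $Kp^j$. Let $w_j=TKq^j$. We have $w(q^j)*w(p^j)=w(q^j*p^j)$, and the constraint of the composite double functor $w(w_1,\dots,w_n)$ is $w(\fx_{w_j})\circ\fx_w$. This says that $\fx_w$ preserves decompositions. The same argument applies to $\fu_w$. In particular $\otimes$ and $I$ are double functors for $\lT$.

Next consider $\fa$ at a string $Kt,Kq,Kp$, with $t=w(t_j)$ and $t_j\in\bP$. Write $q=w(q^j)$ and $p=w(p^j)$ accordingly. The associativity axiom for the double functor $w$ expresses this instance of $\fa$ in terms of whiskered instances of $\fx_w^{\pm1}$ and the square $w(\fa_j)$, where
\[\fa_j\colon(t_j\odot Kq^j)\odot Kp^j\to t_j\odot(Kq^j\odot Kp^j).\]
The former preserve decompositions by the previous paragraph, and each $\fa_j$ does so by Lemma~\ref{lem:letter}. The unit axioms for $w$ treat $\fl$ and $\fr$ in the same way. All the axioms of a monoidal double category hold because $\lT_1\to\lM_1$ is faithful.

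Finally, let $(\hat\tau,\eta,\epsilon)$ be a companion in $\lM$. Since $\tau$ is invertible, so is $\epsilon$, with inverse $\eta\circ U_{\tau^{-1}}$. Pull back the decomposition of $U$ along $\epsilon$. Then both $\epsilon$ and $\eta=\epsilon^{-1}\circ U_\tau$ lie in $\lT_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Let $\cE=\cL(\lT)$, with companions lifted from those used in Theorem~\ref{thm:sq}. The composite $e\colon\cL(\lT)\to\cL(\lM)\to\cM$ is strict monoidal. Since $\cM(ex,z)$ is a groupoid, Lemma~\ref{lem:letter} gives $\cE(x,z)\cong\cM(ex,z)$.

All 2-cells of $\cE$ are invertible, so it remains to show that every automorphism $\psi$ of a 1-cell $N$ is trivial. Let $(p,\varphi)$ represent the decomposition of $N$. Then $\varphi\psi\varphi^{-1}=Kg$ for an automorphism $g=\tau\circ w(g_j)$ of $p$. Both tight sides of $Kg$ are identities, because $\psi$ is globular. The target side gives $\tau=1$. The source side then gives $w(Sg_j)=1$. Since $w\colon\bA^n\to\bA$ and $S\colon\bP\to\bA$ are faithful, every $g_j$ is an identity, and so is $\psi$.
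\end{proof}

\section{Lifting functors and transformations}\label{sec:lift}

We can now lift lax monoidal functors. To obtain a surjective scaffold, and to lift a transformation at the same time, we assemble several monoidal bicategories into one.

Let $\Lambda$ be a finite lattice, and let $(\cX_i)_{i\in\Lambda}$ be a strictly commuting diagram of monoidal bicategories and strict monoidal functors $f_{ij}$, for $i\le j$. Its Grothendieck construction $\int\cX$ has objects $(i,x)$ with $x\in\cX_i$. The hom-category from $(i,x)$ to $(j,y)$ is $\cX_j(f_{ij}x,y)$ if $i\le j$, and is empty otherwise. It is monoidal, with unit $(\bot,I)$ and
\[(i,x)\otimes(j,y)=(i\vee j,\;f_{i,i\vee j}\,x\otimes f_{j,i\vee j}\,y).\]
Every operation and constraint is computed in the fibre over its final target. Since the $f_{ij}$ are strict, every axiom is an instance of the same axiom in that fibre. The evident functor $\int\cX\to\cX_\top$ is strict monoidal.

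A lax monoidal functor $H$ into $\cX_i$ is also one into $\int\cX$, with the same data. If $H'$ is one into $\cX_j$, then a monoidal transformation $f_{ij}H\To H'$ is a monoidal transformation $H\To H'$ in $\int\cX$.

\begin{thm}\label{thm:lax}
Let $e\colon\cT\to\cB$ be any monoidal scaffold. Let $\alpha\colon F\To F'$ be a monoidal transformation between lax monoidal functors $\cB\to\cC$. Then there is a surjective monoidal scaffold on $\cC$ to which $F$, $F'$, and $\alpha$ lift. The same holds for colax monoidal functors.
\end{thm}
\begin{proof}
The colax case follows from the lax one by reversing 1-cells. Restricting along $e$, we may assume $\cB=\cT$. Let $\Lambda$ be the five-element lattice with maximal chains $\bot<0<1<\top$ and $\bot<\ast<\top$, and put
\[\cX_\bot=\cF(\emptyset),\quad\cX_0=\cG_\alpha,\quad\cX_1=\cG_{F'},\quad\cX_\ast=\cF(\ob\cC),\quad\cX_\top=\cC.\]
The transition functors are $f$, $d$, the canonical functor $\cF(\ob\cC)\to\cC$, and the unique strict functors out of $\cF(\emptyset)$. Let $\cM=\int\cX$. By Proposition~\ref{prop:glue2} we have a monoidal transformation $\bar\alpha\colon s_\alpha\To s'$ between lax monoidal functors $\cT\to\cM$, whose image in $\cC$ is $\alpha\colon F\To F'$.

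Let $Z$ consist of the objects $(0,s_\alpha t)$ and $(1,s't)$ for $t\in\cT$, and $(\ast,c)$ for $c\in\cC$. Those of the first two kinds are thin by Proposition~\ref{prop:glue}(ii), since $\cT$ is thin. Those of the third kind are thin by Theorem~\ref{thm:coh}. Let $\cE\to\cM$ be given by Theorem~\ref{thm:env}. The composite $\cE\to\cM\to\cC$ is a monoidal scaffold, and it is surjective because of the letters $(\ast,c)$.

Every 1-cell in the data of $s_\alpha$, $s'$, and $\bar\alpha$ goes from the value of a specified word in $Z$ to an element of $Z$, and every 2-cell lies between such 1-cells. All these data therefore lift uniquely to $\cE$. The axioms hold there because $\cE$ is thin.
\end{proof}

A single functor is lifted by taking $\alpha$ to be the identity. If $F$ is strong, the lift just constructed is still only lax, so the strong case needs a further argument. Call a thin monoidal bicategory $\cT$ \textbf{free} if $\h\cT$ is monoidally equivalent to the free monoidal category on a set.

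Following~\cite{Lac04}, a strict functor is a \textbf{fibration} if both invertible 2-cells and equivalences lift along it. Consider a strict pullback along a functor that lifts invertible 2-cells. A 1-cell in it whose two components are equivalences is an equivalence: choose adjoint inverses for both components, and move one of them along the canonical isomorphism between their images. In particular, fibrations are stable under pullback.

\begin{lem}\label{lem:free}
Let $\cT$ be thin and free, and let $H\colon\cT\to\cC$ be strong monoidal. Let $\cY\to\cC$ be a monoidal scaffold which is a fibration and whose image contains every object $Ht$. Then $H$ factors strictly through a strong monoidal functor $\cT\to\cY$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:glue}(iii), $\cX=\cG_H^\simeq$ is thin, and $H=ds$ with $s\colon\cT\to\cX$ strong. The pullback $\cX'=\cX\times_\cC\cY$ is thin and monoidal, and it suffices to lift $s$ along the fibration $\cX'\to\cX$.

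The functor $\h\cX'\to\h\cX$ is a strict monoidal isofibration whose image contains the values of $\h s$. Strong monoidal functors out of a free monoidal category are determined up to monoidal isomorphism by their values on the generators~\cite{JS93}. Choosing lifts of these values, we get a strong monoidal functor $\h\cT\to\h\cX'$ that lifts $\h s$ up to monoidal isomorphism. Transporting along the isofibration, we may assume that it lifts $\h s$ exactly.

Since invertible 2-cells lift, we can choose representatives of its values and constraints that lie exactly over those of $s$. They determine a strong monoidal functor $\cT\to\cX'$. Its 2-cell data lie over those of $s$ because $\cX$ is thin.
\end{proof}

\begin{thm}\label{thm:strong}
Let $e\colon\cT\to\cB$ be a monoidal scaffold with $\cT$ free.
\begin{enumerate}
\item Every strong monoidal functor $F\colon\cB\to\cC$ has a strong lift to a surjective monoidal scaffold $\cY\to\cC$ with $\cY$ free.
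\item For every monoidal transformation $\alpha\colon F\To F'$ between strong monoidal functors, there is a surjective monoidal scaffold on $\cC$ to which $F$, $F'$, and $\alpha$ lift, the lifts of $F$ and $F'$ being strong.
\end{enumerate}
\end{thm}
\begin{proof}
Given a surjective monoidal scaffold $e_0\colon\cY_0\to\cC$, put $\cY=\cG_{e_0}^\simeq$. It is monoidally biequivalent to $\cY_0$, and $e_0$ factors through $d\colon\cY\to\cC$. So $d$ is a surjective monoidal scaffold. It is also a fibration. An invertible 2-cell is lifted by absorbing it into $\varphi$, and an equivalence $m\colon c'\to c$ lifts to $(m,1,\mathrm{id})\colon(c',y,g\circ m)\to(c,y,g)$.

For (i), take $\cY_0=\cF(\ob\cC)$ and apply Lemma~\ref{lem:free} to $Fe$.

For (ii), take the $\cY_0$ of Theorem~\ref{thm:lax}, so that every 1-cell $\alpha_{et}$ lifts to $\cY$. Let $[1]$ be the category with one nonidentity arrow $0\to1$. By Lemma~\ref{lem:exp}, the strictly unital functor $[1]\to\Mon_v(\cT,\cC)$ picking out $\alpha e$ corresponds to a strong monoidal functor $H\colon\cT\to[[1],\cC]$. Its values lie in the image of the monoidal scaffold $[[1],\cY]\to[[1],\cC]$. This scaffold is a fibration, since equivalences and invertible modifications can be lifted componentwise and the remaining structure transported along the lifts. Now Lemma~\ref{lem:free} lifts $H$, and Lemma~\ref{lem:exp} turns the result into the required lifts.
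\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift-intro}(ii) and (iii)]
Start from the scaffold $\cF(\ob\cB)\to\cB$. Apply Theorem~\ref{thm:lax} in the lax and colax cases, and Theorem~\ref{thm:strong} in the strong case. For a string of functors, repeat this; in the strong case each new scaffold is again free. Then apply Theorem~\ref{thm:sq}.
\end{proof}

\section{Monoidal bicategories as a localization}\label{sec:loc}

We turn to Theorem~\ref{thm:loc-intro}. The point is that two lifts of the same diagram always have a product, so that lifts are unique up to a contractible choice as soon as they exist. Localizations are formed in a larger universe.

The category $\MD_v$ consists of the pseudomonoids, and the $v$-morphisms between them, in the 2-category of double categories, double functors, and tight transformations with loosely strong companions.

Composition of monoidal functors between bicategories is not strictly associative, so $\MB_v$ needs some 2-cells. Suppose $F$ and $F'$ have the same underlying functor. An \textbf{adjustment} $F\To F'$ is a pair of invertible modifications $\chi\cong\chi'$ and $\iota\cong\iota'$ carrying each $\chi_\kappa$ to $\chi'_\kappa$. By transport of structure, any family of invertible 2-cells out of the components of $\chi$ and $\iota$ defines a unique adjustment out of $F$. Adjustments are the invertible monoidal icons of~\cite{GG09,HS19} whose underlying icon is an identity, and they include the associativity and unit constraints for composition. We let $\MB_v$ be the bicategory of monoidal bicategories, $v$-monoidal functors, and adjustments. We regard it as an $\infty$-category through its Duskin nerve $N$. The functor of~\cite{HS19} restricts to a functor $\cL\colon\MD_v\to\MB_v$.

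\subsection{The equivalence}
Let $\Sc$ be the bicategory whose objects are the surjective saturated monoidal scaffolds. Its 1-cells are $v$-monoidal functors with a lift, and its 2-cells are adjustments with a lift. Let $V\colon\Sc\to\MB_v$ forget the scaffolds, and write $W$ also for $V^{-1}(W)$. Let $\Sc_0$ be the full sub-bicategory of scaffolds that are the identity on objects.

\begin{prop}\label{prop:structure}
The construction $\Sq$ is a biequivalence from $\Sc_0$ to the full subcategory of $\MD_v$ on the double categories with companions. Its inverse is $\lD\mapsto e_{\lD}$, and the composite of this inverse with $V$ is $\cL$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:sq} and Lemma~\ref{lem:sq}, $\Sq$ is a functor that sends adjustments to identities. By Lemma~\ref{lem:comp} it is surjective on objects up to isomorphism, and surjective on 1-cells. By part (iii) of that lemma, two 1-cells with the same image differ only in the companions chosen for $\chi$ and $\iota$. The $\theta$-isomorphisms between the two choices are modifications, and are compatible with the $\chi_\kappa$ by thinness. They form the unique 2-cell between the two 1-cells.
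\end{proof}

The next proof works one simplex at a time, in the manner of Hinich's criterion for localizations~\cite{Hin16}.

\begin{prop}\label{prop:V}
The functor $V$ induces an equivalence $\Sc[W^{-1}]\simeq\MB_v[W^{-1}]$.
\end{prop}
\begin{proof}
For a simplicial set $X$ over $N\MB_v$, let $P_X$ be the pullback of $N\Sc$ to $X$. Mark the edges of $P_X$ that lie over degenerate edges of $X$. We claim that $P_X\to X^\flat$ is a weak equivalence of marked simplicial sets~\cite[\S3.1]{Lur09}, where in $X^\flat$ only degenerate edges are marked.

First let $X=\Delta^n$, with vertices $\cB_i$ and edges $F_{ij}$. By saturation, given a lift of $F$, an adjustment out of $F$ lifts uniquely. Hence $P_X$ is the nerve of an ordinary category over $[n]$. Its objects over $i$ are the surjective saturated monoidal scaffolds on $\cB_i$. Its morphisms over $i\le j$ are the lifts of $F_{ij}$. To compose, we compose lifts and transport along the given adjustment $F_{jk}F_{ij}\cong F_{ik}$.

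By Theorems~\ref{thm:lax} and~\ref{thm:strong}(i) and Remark~\ref{rmk:sat}, the string $F_{01},F_{12},\dots$ has a lift. So the projection to $[n]$ has a section $i\mapsto\cT_i$.

If $\cT$ and $\cT'$ lie over $j$, then $\cT\times_{\cB_j}\cT'$ is again a surjective saturated monoidal scaffold. A lift of $F_{ij}$ into it is the same as a pair of lifts into $\cT$ and $\cT'$. In the strong case this uses the remark on equivalences in pullbacks made before Lemma~\ref{lem:free}. Thus $\cT\mapsto\cT\times_{\cB_i}\cT_i$ is a functor over $[n]$, and the projections
\[\cT\longleftarrow\cT\times_{\cB_i}\cT_i\longrightarrow\cT_i\]
are natural transformations with marked components. The section is therefore a marked homotopy inverse to $P_X\to X^\flat$.

Both $X\mapsto P_X$ and $X\mapsto X^\flat$ preserve colimits and monomorphisms. All marked simplicial sets are cofibrant. The claim for general $X$ now follows by induction over skeleta.

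Take $X=N\MB_v$. Every edge in $W$ lifts to $N\Sc$, so marking $W$ on both sides is a pushout along a cofibration. The map therefore remains a weak equivalence.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:loc-intro}]
Discarding the tight 1-cells that have no companion is an endofunctor of $\MD_v$. It has a natural map to the identity whose components lie in $W$. So we may restrict to double categories with companions without changing the localization. By Proposition~\ref{prop:structure}, $\cL$ is then identified with the composite
\[\Sc_0\hookrightarrow\Sc\xrightarrow{\ V\ }\MB_v.\]
The assignment $(\cT\to\cB)\mapsto(\cT\to e^*\cB)$ is a retraction of $\Sc$ onto $\Sc_0$ that preserves $W$. The covers $e^*\cB\to\cB$ lie in $W$ and form a transformation from this retraction to the identity. Hence the first functor induces an equivalence of localizations. The second does so by Proposition~\ref{prop:V}.
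\end{proof}

\subsection{Mapping spaces}
Let $\cK(\cB,\cC)$ be the sub-bicategory of $\Mon_v(\cB,\cC)$ consisting of all objects, the monoidal equivalences, and the invertible monoidal modifications. It is a bigroupoid, since the adjoint inverse of a monoidal equivalence is monoidal by taking mates. Its classifying space is modelled by its geometric nerve, whose $n$-simplices are the functors $[n]\to\cK(\cB,\cC)$. Biequivalences induce weak equivalences of geometric nerves~\cite{CCG10}.

\begin{lem}\label{lem:whitehead}
If $F\colon\cB'\to\cB$ lies in $W$, then $F^*\colon\cK(\cB,\cC)\to\cK(\cB',\cC)$ is a biequivalence.
\end{lem}
\begin{proof}
It suffices to show that $F$ has an inverse up to monoidal equivalence. This is well known, and can be seen as follows. The strict functors $d$ and $q$ out of $\cG_F^\simeq$ are surjective on objects, and are surjective equivalences on hom-categories. Such a functor has a strong monoidal section, obtained by lifting the identity functor cell by cell. Lifting the identity transformation shows that the section is an inverse up to monoidal equivalence. Now use $F=ds$ and $qs=1$.
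\end{proof}

The following proposition completes the proof of Theorem~\ref{thm:loc-intro}. We compute with a simplicial resolution of the target, as in~\cite{DK80}.

\begin{prop}
The space of maps from $\cB$ to $\cC$ in $\MB_v[W^{-1}]$ is the classifying space of $\cK(\cB,\cC)$.
\end{prop}
\begin{proof}
Let $\cC^{(n)}\subseteq[[n],\cC]$ be the full sub-bicategory of functors that send every arrow to an equivalence. These form a simplicial monoidal bicategory. Its structure maps, and the evaluation $\cC^{(0)}\to\cC$, are strict monoidal biequivalences. Consider the presheaf of spaces
\[Y=\colim_{[n]\in\Delta^{\mathrm{op}}}\MB_v(-,\cC^{(n)}).\]

The space $Y(\cB)$ is the realization of the bisimplicial set $Y_{n,m}$ of strings of $m$ adjustments between $v$-monoidal functors $\cB\to\cC^{(n)}$. By Lemma~\ref{lem:exp}, $Y_{\bullet,0}$ is the geometric nerve of $\cK(\cB,\cC)$.

An invertible 2-cell out of a given 1-cell of $\cC^{(n)}$ is freely determined by its components at the $n+1$ vertices. Consequently an element of $Y_{n,m}$ is an element of $Y_{n,0}$ together with, for each vertex, a string of $m$ adjustments starting at the corresponding functor $\cB\to\cC$. The map $Y_{\bullet,m}\to Y_{\bullet,0}$ that takes the first term of a string therefore only forgets a choice made at each vertex, and is a trivial fibration. It follows that $Y_{\bullet,0}\to Y(\cB)$ is an equivalence, compatibly with precomposition. By Lemma~\ref{lem:whitehead}, $Y$ inverts $W$.

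Let $\ell$ be the localization functor. Restriction $\ell^*$ identifies the presheaves on $\MB_v[W^{-1}]$ with the presheaves that invert $W$. Its left adjoint $\ell_!$ preserves colimits and representables. The diagram $\ell\cC^{(\bullet)}$ consists of equivalences and $\Delta^{\mathrm{op}}$ is weakly contractible, so $\ell_!Y$ is represented by $\ell\cC$. Since $Y$ inverts $W$, we have $Y\simeq\ell^*\ell_!Y$. Evaluating at $\cB$ gives the result.
\end{proof}

\section{Examples}\label{sec:examples}

We end with two consequences of the lifting theorems, and with examples that mark their limits.

\subsection{Coherence for lax monoidal functors}
Monoidal bicategories equipped with a lax monoidal functor from a fixed $\cT$ are essentially algebraic structures. Hence there is one, $H\colon\cT\to\cH$, that is initial with respect to strict monoidal functors.

\begin{cor}
If $\cT$ is thin, for instance if it is a monoidal category or is free on a set, then $\cH$ is thin. Thus every formal diagram of constraint 2-cells for a lax monoidal functor out of $\cT$ commutes.
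\end{cor}
\begin{proof}
By Theorem~\ref{thm:lax}, $H$ factors through a monoidal scaffold $\cE\to\cH$. By initiality this scaffold has a strict section, and a retract of a thin bicategory is thin.
\end{proof}

When $\cT$ is terminal, the same argument shows that the free monoidal bicategory on a pseudomonoid of the matching kind is thin. This recovers results of~\cite{Lac00,Ver17}.

\subsection{Constraints that are not loosely strong}
The functor of~\cite{HS19} does not apply to a lax monoidal double functor whose constraints lack loosely strong companions. We can nevertheless say exactly what such double functors produce.

Define a \textbf{weakly natural} lax monoidal functor as in \S\ref{sec:prelim}, except that $\chi$ need only be a colax transformation. The axioms~\eqref{eq:functor} still make sense. They use the naturality cells of $\chi$ only at equivalences, where those of any colax transformation are invertible.

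\begin{thm}
Every lax monoidal double functor between monoidal double categories with companions induces a weakly natural lax monoidal functor of loose bicategories. Conversely, every weakly natural lax monoidal functor arises in this way up to covers, in the sense of Theorem~\ref{thm:lift-intro}(ii).
\end{thm}
\begin{proof}
The proofs of Lemmas~\ref{lem:sq} and~\ref{lem:comp} never invert a naturality cell $\alpha_M$ unless $M$ comes from the scaffold. They therefore apply to colax transformations with pseudonatural lifts.

Given a lax monoidal double functor, each of its axioms is an equality of tight transformations. The two sides give two choices of companions, and we let $\chi_\kappa$ be the $\theta$-modification between them. The equations~\eqref{eq:functor} lift to the thin bicategory $\Comp(\lE)$, so they hold.

Conversely, let $F\colon\cB\to\cC$ be weakly natural. All 1-cells of $\cF(\ob\cB)$ are equivalences, so the restriction of $F$ to $\cF(\ob\cB)$ is a lax monoidal functor. Theorem~\ref{thm:lax} lifts it. The proof of Theorem~\ref{thm:sq} then gives the required double functor.
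\end{proof}

\subsection{Counterexamples}

\begin{eg}\label{eg:odd}
In general one cannot arrange for every equivalence to be a companion. The endomorphisms of the unit of a monoidal bicategory form a braided monoidal category, whose braiding is built from constraint cells. If $M\colon I\hto I$ is a companion in $\lD$, then the braiding of $M$ with itself comes from $\Comp(\lD)$, so it is the identity. Now take the symmetric monoidal bicategory with one object whose 1-cells are the complex super vector spaces. The odd line is an equivalence with self-braiding $-1$. As an endomorphism of the unit, it is not a companion in any $\lD$ as in Theorem~\ref{thm:lift-intro}(i).
\end{eg}

\begin{eg}
The functor $\cL$ is not full, even up to equivalence. Let $\cB$ be the group $\mathbb{Z}/2$, regarded as a discrete monoidal bicategory. Let $\lD=\Sq(1_\cB)$ and $\lE=\Sq(\cF(\ob\cB)\to\cB)$. There is a monoidal biequivalence $\cL(\lD)\to\cL(\lE)$. However, the tight 1-cells of $\lE$ preserve the number of letters in a word. A lax or colax monoidal double functor $\lD\to\lE$ must therefore send both objects to words with no letters, and cannot induce a biequivalence. So the target $\lE$ in Theorem~\ref{thm:lift-intro}(ii) cannot be prescribed together with an arbitrary source, and Theorem~\ref{thm:loc-intro} fails without localization.
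\end{eg}

\begin{eg}
There is no sylleptic version of Theorem~\ref{thm:lift-intro}. Consider the 2-category whose objects form the group $\mathbb{Z}^2$, with only identity 1-cells, each having automorphism group $\{\pm1\}$. Give it the braided monoidal structure with trivial constraints. A syllepsis is then a bimultiplicative function $\upsilon_{x,y}$, and the symmetry axiom says that $\upsilon_{x,y}=\upsilon_{y,x}$. So $\upsilon_{x,y}=(-1)^{x_1y_2}$ is sylleptic but not symmetric. A sylleptic monoidal double category is symmetric~\cite[\S5]{HS19}, and the symmetry axiom descends along covers. Together with Theorem~\ref{thm:lift-intro}(i), this shows that a sylleptic monoidal bicategory is covered by a loose bicategory if and only if it is symmetric.
\end{eg}

\end{document}
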